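# Rotation minus strain: a short proof of the Ricci formula for Zeitlin's model on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichtenfelz, Modin and Preston showed that the Ricci tensor of the Zeitlin metric on $SU(N)$ is scalar on each eigenspace of the quantized Laplacian, with eigenvalue a difference $r_\ell^+-r_\ell^-$ of two sums of squared $6j$ symbols. We prove this directly from the definitions of curvature and of the $6j$ symbol. The two sums turn out to be the squared rotation and the squared strain of an invariant vector field. In a separate section we use the same method to prove the large-$N$ limit that those authors conjectured.

## 1. The theorem and previous work

### Setting

Fix $N\ge2$ and put
$$s=\tfrac{N-1}{2},\qquad \hbar=\tfrac{2}{\sqrt{N^2-1}},\qquad \lambda_k=k(k+1),\qquad d_k=2k+1 .$$
Let $\mathbb C^N$ carry the unitary spin-$s$ representation of $SU(2)$, with skew-Hermitian generators satisfying $[S_a,S_b]=\epsilon_{abc}S_c$. The group acts by conjugation on the algebra $M$ of complex $N\times N$ matrices. This action preserves the inner product $(x,y)=\operatorname{Tr}(x^\dagger y)$, whose norm we write $|x|$.

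The quantized Laplacian is the Casimir operator $\Delta=\sum_a[S_a,[S_a,\cdot\,]]$. We have the usual orthogonal decomposition
$$M=M_0\oplus\dots\oplus M_{N-1},\qquad \Delta|_{M_k}=-\lambda_k .$$
Here $M_k$ is irreducible of spin $k$, and its highest weight vector is the $k$-th power of the raising operator $S_+$. Let $P_k$ be the orthogonal projection onto $M_k$.

The space $M_k$ is the complexification of $V_k=M_k\cap\mathfrak u(N)$, and $\mathfrak{su}(N)=V_1\oplus\dots\oplus V_{N-1}$. Let $B_k$ be any orthonormal basis of $V_k$ for $(\cdot,\cdot)$. It is also an orthonormal basis of $M_k$.

The **Zeitlin metric** is the right-invariant metric on $SU(N)$ given by $\langle x,y\rangle=\frac1N(x,-\Delta y)$. On $V_k$ it equals $\alpha_k(\cdot,\cdot)$, where $\alpha_k=\lambda_k/N$. We use the normalization of [LMP], in which the bracket of right-invariant fields is
$$[\![x,y]\!]=-\hbar^{-1}[x,y].$$
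Finally, write
$$W_{\ell jk}=\begin{Bmatrix}\ell&j&k\\ s&s&s\end{Bmatrix}.$$

**Theorem A** ([LMP, Theorem 1]). *Let $1\le \ell,\ell'\le N-1$, $u\in V_\ell$ and $v\in V_{\ell'}$. Then $\operatorname{Ric}(u,v)=(r_\ell^+-r_\ell^-)\langle u,v\rangle$, where the nonnegative numbers $r_\ell^\pm$ are*
$$r_\ell^+=\frac N{\hbar^2}\sum_{\substack{j,k=1\\ \ell+j+k\text{ odd}}}^{N-1}\frac{\lambda_\ell}{\lambda_j\lambda_k}\,d_jd_kW_{\ell jk}^2,\qquad
r_\ell^-=\frac N{\hbar^2}\sum_{\substack{j,k=1\\ \ell+j+k\text{ odd}}}^{N-1}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k\lambda_\ell}\,d_jd_kW_{\ell jk}^2 .$$

### The known proof

The only proof of Theorem A that I know is the one in [LMP]. It has three stages.

1. Arnold's sectional curvature formula and a formula for $\mathrm{ad}^\star$ lead to a trace formula for the Ricci tensor. This is Lemma 2 there, and its derivation is omitted.
2. The Hoppe–Zeitlin structure constants [Ho] of $\mathfrak{su}(N)$ in the basis of matrix harmonics are quoted and inserted. Each involves a phase, a $3j$ symbol and a $6j$ symbol.
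3. The sums over magnetic indices are evaluated by the orthogonality relations for $3j$ symbols.

As [LMP] remark, Schur's lemma explains the block structure, so the real task is to compute the eigenvalues. Stage 1 could be replaced by quoting the Park–Sakane formula for homogeneous spaces [PS], but stages 2 and 3 would remain. The structure constants also have diagrammatic derivations [FK, AT]. The recent torus analogue [IS] likewise works with explicit structure constants.

### What is new

The proof in Section 2 uses none of these quoted formulas. It needs no sectional curvatures, special basis, structure constants or $3j$ symbols, and no identity or symmetry of $6j$ symbols. Its inputs are the Koszul formula, the divergence theorem, Schur's lemma and the definition of the $6j$ symbol.

It also explains the splitting into $r_\ell^+$ and $r_\ell^-$. For a unit field $u\in V_\ell$, these numbers are the squared norms of the skew and symmetric parts of $\nabla u$.

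The underlying ideas are classical. Lemma 1 is the invariant case of Yano's integral formula [Y]; compare [DG, §6]. The link between matrix multiplication and recoupling goes back to Racah's calculus of tensor operators; see [E, Ch. 7] and [St, §1.6.5]. The map in Lemma 3 is the usual time reversal of spin operators. All three lemmas are proved below. The saving comes from needing only squared norms, which the definition of the $6j$ symbol gives at once.

Section 3 is not needed for Theorem A. It proves Theorem 3 of [LMP] without the conjectural identities assumed there, and it proves Conjecture 2 of [LMP]. I know of no earlier proof of these two statements.

### The definition of the $6j$ symbol

We use the standard definition as a recoupling coefficient [E, §6.1]. Let $U_j$ be the spin-$j$ representation. Consider the equivariant maps
$$F:U_{j_1}\otimes U_{j_2}\otimes U_{j_3}\to U_J,$$
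with the Hilbert–Schmidt inner product. Let $\Pi_p$ project onto the spin-$p$ part of the first two factors, and let $\Pi'_q$ project onto the spin-$q$ part of the last two.

The maps with $F=F\Pi_p$ form a line or the zero space, and so do those with $F=F\Pi_q'$. Up to a sign, the $6j$ symbol is the cosine of the angle between these two lines, divided by $\sqrt{(2p+1)(2q+1)}$. It is zero if either space is zero. Since $F\mapsto F\Pi_p$ is the orthogonal projection onto the first line, this says
$$\|F\Pi_p\|^2=(2p+1)(2q+1)\begin{Bmatrix}j_1&j_2&p\\ j_3&J&q\end{Bmatrix}^2\|F\|^2\qquad\text{whenever }F=F\Pi'_q. \tag{1}$$

## 2. Proof of Theorem A

Regard elements of $\mathfrak{su}(N)$ as right-invariant fields, and define the operator $A_u$ on $\mathfrak{su}(N)$ by $A_ux=\nabla_xu$. Write $A_u=\Omega_u+E_u$, where the *rotation* $\Omega_u$ is skew and the *strain* $E_u$ is symmetric. This splitting and the Hilbert–Schmidt norms of its parts refer to $\langle\cdot,\cdot\rangle$.

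**Lemma 1.** $\operatorname{Ric}(u,u)=\|\Omega_u\|^2-\|E_u\|^2$.

*Proof.* Put $w=\nabla_uu$. Since $[\![x,u]\!]=A_ux-\nabla_ux$,
$$R(x,u)u=\nabla_x\nabla_uu-\nabla_u\nabla_xu-\nabla_{[\![x,u]\!]}u=\big(A_w-[\nabla_u,A_u]-A_u^2\big)x .$$
Take the trace in $x$. The commutator has trace zero. The function $\operatorname{div}w=\operatorname{tr}A_w$ is constant on a closed manifold, so it is zero. Hence $\operatorname{Ric}(u,u)=-\operatorname{tr}A_u^2=\|\Omega_u\|^2-\|E_u\|^2$. ∎

In the next two lemmas, $0\le\ell,j,k\le N-1$.

**Lemma 2.** *For $u\in V_\ell$ we have $\sum_{x\in B_j}|P_k(ux)|^2=d_jd_kW_{\ell jk}^2\,|u|^2$.*

*Proof.* Define the equivariant map
$$F:M_\ell\otimes M_j\otimes\mathbb C^N\to\mathbb C^N,\qquad F(u\otimes x\otimes\xi)=ux\xi .$$
The matrix $\sum_{x\in B_j}xx^\dagger$ is invariant and has trace $d_j$, so it equals $\frac{d_j}{N}I$. Hence
$$\|F\|^2=\sum_{u\in B_\ell,\,x\in B_j}|ux|^2=\frac{d_\ell d_j}N. \tag{2}$$
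Equivariant maps preserve spin. Reading $F$ as $u(x\xi)$ therefore shows that $F=F\Pi'_s$. Reading it as $(ux)\xi$ shows that $F\Pi_k(u\otimes x\otimes\xi)=P_k(ux)\xi$. So (1) gives
$$\sum_{u\in B_\ell}\sum_{x\in B_j}|P_k(ux)|^2=d_kN\,W_{\ell jk}^2\,\|F\|^2=d_\ell d_jd_kW_{\ell jk}^2 .$$
The inner sum is an invariant quadratic form in $u\in V_\ell$, hence a multiple of $|u|^2$. Divide by $d_\ell$. ∎

**Lemma 3.** *For $u\in M_\ell$ and $x\in M_j$ we have $P_k(xu)=(-1)^{\ell+j+k}P_k(ux)$.*

*Proof.* The representation $\mathbb C^N$ is isomorphic to its dual, so $CS_a^{T}C^{-1}=-S_a$ for some invertible $C$ and all $a$. The linear map $\sigma(z)=Cz^TC^{-1}$ reverses products and sends $S_a$ to $-S_a$. It therefore commutes with each $[S_a,\cdot\,]$ and is a scalar on each $M_m$. Evaluating on $S_+^m$ shows that this scalar is $(-1)^m$. Now apply $P_k$ to $\sigma(ux)=\sigma(x)\sigma(u)$. ∎

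**Proof of Theorem A.** Conjugation by $SU(2)$ preserves the bracket and the metric, hence the Ricci tensor. The $V_\ell$ are irreducible and pairwise inequivalent. By Schur's lemma, $\operatorname{Ric}$ is block diagonal and is a multiple of the metric on each block. It remains to find the multiple.

Let $u\in V_\ell$, $x\in V_j$ and $y\in V_k$. The form $([u,x],y)$ is totally antisymmetric, so the Koszul formula reads
$$2\langle A_ux,y\rangle=\langle[\![x,u]\!],y\rangle-\langle[\![u,y]\!],x\rangle+\langle[\![y,x]\!],u\rangle=\frac{(\alpha_k-\alpha_j)+\alpha_\ell}{\hbar}\,([u,x],y).$$
When $x$ and $y$ are exchanged, the term with $\alpha_\ell$ changes sign and the term with $\alpha_k-\alpha_j$ does not. These terms are therefore $2\langle\Omega_ux,y\rangle$ and $2\langle E_ux,y\rangle$ respectively.

The vectors $x/\sqrt{\alpha_j}$, with $x\in B_j$ and $1\le j\le N-1$, form an orthonormal basis for the Zeitlin metric. Summing squares in this basis gives
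$$\|\Omega_u\|^2=\sum_{j,k=1}^{N-1}\frac{\alpha_\ell^2}{4\hbar^2\alpha_j\alpha_k}\,c_{jk},\qquad
\|E_u\|^2=\sum_{j,k=1}^{N-1}\frac{(\alpha_j-\alpha_k)^2}{4\hbar^2\alpha_j\alpha_k}\,c_{jk}, \tag{3}$$
where
$$c_{jk}=\sum_{x\in B_j,\,y\in B_k}([u,x],y)^2=\sum_{x\in B_j}|P_k[u,x]|^2 .$$
By Lemma 3, $P_k[u,x]$ equals $2P_k(ux)$ if $\ell+j+k$ is odd, and vanishes otherwise. By Lemma 2, $c_{jk}=4d_jd_kW_{\ell jk}^2|u|^2$ in the odd case.

Substituting this into (3), with $|u|^2=\langle u,u\rangle/\alpha_\ell$ and $\alpha_m=\lambda_m/N$, gives
$$\|\Omega_u\|^2=r_\ell^+\langle u,u\rangle,\qquad \|E_u\|^2=r_\ell^-\langle u,u\rangle .$$
Lemma 1 completes the proof. ∎

**Remark.** The values of the $\alpha_m$ entered only in the last substitution. The proof thus computes the Ricci tensor for arbitrary positive weights, including all Sobolev versions of the Zeitlin metric.

## 3. A further result: the large-$N$ limit

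Let $H_n=1+\frac12+\dots+\frac1n$.

**Theorem B.** *For $1\le\ell\le N-1$,*
$$\hbar^2r_\ell^-=2(H_\ell-1),\qquad \hbar^2r_\ell^+\le\min\Big\{4H_\ell,\ \frac{\lambda_\ell^2H_N}{N^2-\ell^2}\Big\}.$$
*Consequently, for fixed $\ell$ and $N\to\infty$,*
$$\frac{r_\ell^+-r_\ell^-}{N^2-1}=-\frac{H_\ell-1}{2}+O\Big(\frac{\log N}{N^2}\Big).$$
*In particular, for each $\ell\ge2$ the Ricci curvature on $V_\ell$ is negative for all large $N$.*

In this section only, we use one tabulated value [E, Table 5]. With $b_m=m(N^2-m^2)$,
$$W_{1,m-1,m}^2=W_{1,m,m-1}^2=\frac{b_m}{N(N^2-1)\,d_{m-1}d_m}\qquad(1\le m\le N-1). \tag{4}$$

Fix $u\in V_\ell$ with $|u|=1$. The numbers $c_{jk}$ of Section 2 are symmetric in $j,k$. Put
$$q_j=\sum_{k=1}^{N-1}c_{jk}=\sum_{x\in B_j}|[u,x]|^2 .$$
Note also that $\sum_aS_a^2=-s(s+1)I=-\hbar^{-2}I$.

**Lemma 4.** *We have*
$$q_j\le\frac{2d_j\lambda_j\lambda_\ell}{N(N^2-\ell^2)}\qquad\text{and}\qquad\sum_{j=1}^{N-1}\frac{q_j}{\lambda_j}=\frac{4H_\ell}{N}.$$

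A large-$N$ form of this sum appears in one-loop field theory on the fuzzy sphere [CMS]. The recurrence used below is that of the Racah polynomials.

*Proof.* For $0\le m\le N-1$ define
$$\Phi_m(z)=\frac N{d_m}\sum_{x\in B_m}xzx^\dagger .$$
This operator on $M$ is equivariant, so it acts on $M_j$ as a scalar, namely
$$w_{mj}=\frac{N}{d_md_j}\sum_{x\in B_m,\,y\in B_j}\operatorname{Tr}(xyxy).$$
These numbers are real and symmetric in $m,j$, and $w_{0j}=1$. By Cauchy–Schwarz and (2), $|w_{mj}|\le1$. Expanding $|ux-xu|^2$ gives
$$q_j=\frac{2d_j}{N}(1-w_{\ell j}). \tag{5}$$
The sum of $xzx^\dagger$ over any orthonormal basis of $M$ is $\operatorname{Tr}(z)I$. Hence $\sum_{j\ge0}d_j\Phi_j=N^2P_0$, that is,
$$\sum_{j=1}^{N-1}d_jw_{mj}=N^2\delta_{m0}-1. \tag{6}$$

Let $\mu:M_1\otimes M_m\to M$ be multiplication. By Schur's lemma and Lemma 2, $\mu\mu^*$ acts on $M_k$ as the scalar $3d_mW_{1mk}^2$. Expanding each product $yx$ in the basis $\bigcup_kB_k$ therefore gives
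$$\Phi_1\Phi_m(z)=\frac{N^2}{3d_m}\sum_{y\in B_1,\,x\in B_m}(yx)z(yx)^\dagger=\sum_kNd_kW_{1mk}^2\,\Phi_k(z). \tag{7}$$
Only terms with $|k-m|\le1$ occur. Taking $z=I$ shows that the coefficients sum to $1$.

Expanding the double commutators in $\Delta$ gives $\Phi_1=1+\frac{\hbar^2}{2}\Delta$, so $w_{1j}=1-2\lambda_j/(N^2-1)$. Subtract $\Phi_m$ from both sides of (7), evaluate on $M_j$ and use (4). For $0\le m\le N-2$ this gives
$$2\lambda_jd_mw_{mj}=b_{m+1}(w_{mj}-w_{m+1,j})-b_m(w_{m-1,j}-w_{mj}),$$
where the last term is absent for $m=0$. Summing over $m<n$, we obtain
$$n(N^2-n^2)(w_{n-1,j}-w_{nj})=2\lambda_j\sum_{m=0}^{n-1}d_mw_{mj}\qquad(1\le n\le N-1). \tag{8}$$

The right side of (8) is at most $2\lambda_jn^2$. So $w_{n-1,j}-w_{nj}\le2n\lambda_j/(N^2-\ell^2)$ for $n\le\ell$. Summing over $n=1,\dots,\ell$ and using (5) proves the inequality.

Next multiply (8) by $d_j/\lambda_j$ and sum over $j\ge1$. By (6), the right side becomes $2(N^2-n^2)$. Thus
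$$\sum_{j=1}^{N-1}\frac{d_j}{\lambda_j}(w_{n-1,j}-w_{nj})=\frac2n .$$
Summing over $n=1,\dots,\ell$ and using (5) proves the identity. ∎

**Lemma 5.** *For $1\le j\le N-1$,*
$$\sum_{k=1}^{N-1}(\lambda_k-\lambda_j-\lambda_\ell)\,c_{jk}=-\frac{\hbar^2}{N}\,d_j\lambda_j\lambda_\ell .$$

*Proof.* Let $D_a=[S_a,\cdot\,]$. By the Leibniz rule, the left side is
$$\sum_{x\in B_j}\big([u,x],(-\Delta-\lambda_j-\lambda_\ell)[u,x]\big)=2\sum_a\sum_{x\in B_j}\operatorname{Tr}\big([u,x]\,[D_au,D_ax]\big). \tag{9}$$
Fix $a$ and write $z'=D_az$. Since $D_a$ is skew on $V_j$, the tensor $\sum_{x\in B_j}x\otimes x'$ is antisymmetric. In particular
$$K_a:=\sum_xxx'=-\sum_xx'x=\tfrac12\sum_x[x,x'].$$
The trace in (9) expands as
$$\operatorname{Tr}(uxu'x')+\operatorname{Tr}(ux'u'x)-\operatorname{Tr}(xx'u'u)-\operatorname{Tr}(x'xuu').$$
After summing over $x$, the first two terms cancel and the last two give $\operatorname{Tr}(K_a[u,u'])$.

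The linear map $S_a\mapsto K_a$ is equivariant, so $K_a=\kappa S_a$ for a single scalar $\kappa$. For any $z\in V_m$,
$$\sum_a\operatorname{Tr}(S_a[z,D_az])=\sum_a\operatorname{Tr}\big((D_az)^2\big)=-\lambda_m|z|^2. \tag{10}$$
Taking $z=u$ shows that (9) equals $-2\kappa\lambda_\ell$. Summing (10) over $z\in B_j$ gives $2\kappa\sum_a\operatorname{Tr}S_a^2=-d_j\lambda_j$. Hence $2\kappa=\hbar^2d_j\lambda_j/N$. ∎

**Proof of Theorem B.** All sums below run from $1$ to $N-1$. By (3),
$$\hbar^2r_\ell^-=\frac N{4\lambda_\ell}\sum_{j,k}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k}\,c_{jk},\qquad \hbar^2r_\ell^+=\frac{N}4\sum_{j,k}\frac{\lambda_\ell}{\lambda_j\lambda_k}\,c_{jk}.$$
We have
$$\frac{(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k}=\frac{\lambda_k-\lambda_j}{\lambda_j}+\frac{\lambda_j-\lambda_k}{\lambda_k}.$$
The symmetry of $c_{jk}$ and Lemmas 5 and 4 now give
$$\hbar^2r_\ell^-=\frac N{2\lambda_\ell}\sum_{j,k}\frac{\lambda_k-\lambda_j}{\lambda_j}\,c_{jk}=\frac N2\sum_j\frac{q_j}{\lambda_j}-\frac{\hbar^2}2\sum_jd_j=2H_\ell-2 .$$

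If $c_{jk}\ne0$, then $\ell\le j+k$ by the Clebsch–Gordan rule, and so $\lambda_\ell\le2(\lambda_j+\lambda_k)$. Hence
$$\hbar^2r_\ell^+\le N\sum_j\frac{q_j}{\lambda_j}=4H_\ell .$$
Using instead $2/(\lambda_j\lambda_k)\le\lambda_j^{-2}+\lambda_k^{-2}$ and the inequality in Lemma 4, we get
$$\hbar^2r_\ell^+\le\frac{N\lambda_\ell}4\sum_j\frac{q_j}{\lambda_j^2}\le\frac{\lambda_\ell^2}{2(N^2-\ell^2)}\sum_j\Big(\frac1j+\frac1{j+1}\Big)\le\frac{\lambda_\ell^2H_N}{N^2-\ell^2}.$$
The asymptotic formula follows because $1/(N^2-1)=\hbar^2/4$. ∎
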